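\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}
\newtheorem*{rmk*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Rone}{\textup{(R$_1$)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Cl}{Cl}
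\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\title{Global perinormality and torsion in the divisor class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an excellent normal domain is globally perinormal (equivalently, all of its flat overrings are localizations) if and only if its divisor class group is torsion. This extends a theorem of Davis, Gilmer--Ohm and Goldman from Dedekind domains to all dimensions. For arbitrary Noetherian normal domains the statement is false, and we find the sharp substitute: in the local case, global perinormality forces the rank of the class group to be less than the number of formal branches. These results settle the converse problem raised by Epstein and Shapiro. Without assuming normality, we also characterize global perinormality for analytically irreducible domains and for domains essentially of finite type over a field. The main tool is a local Bertini theorem that allows base points and holds in every characteristic.
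\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A theorem of Davis \cite{Dav}, Gilmer and Ohm \cite{GO}, and Goldman \cite{Gol} says that a Dedekind domain has torsion class group exactly when each of its overrings is a localization. In higher dimension one must restrict the overrings, and Epstein and Shapiro \cite{ES} do so by means of going-down. They call a domain \emph{globally perinormal} if all of its going-down overrings are localizations, and \emph{perinormal} if this holds for the local ones. A perinormal domain, for instance a Krull domain, is globally perinormal precisely when its flat overrings are localizations \cite[Theorem 3.10, Proposition 6.2]{ES}. Krull domains with torsion class group have this property (\cite[Theorem 6.4]{ES}; see also \cite[IV, Proposition 4.5]{Laz}), and further sufficient conditions appear in \cite{DR, Kla}. The first problem left open in \cite{ES} concerns the converse:
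\begin{itemize}
\item If every flat overring of a Krull domain $R$ is a localization, must the divisor class group $\Cl(R)$ be torsion?
\end{itemize}

A height one prime $\p$ whose class has infinite order always gives an overring that is not a localization, namely the intersection of the localizations at the other height one primes (cf.\ Heinzer and Roitman \cite[Corollary 2.9]{HR}). The difficulty is that this overring is flat only when the complement of $V(\p)$ is affine. Affineness is automatic for locally factorial rings and for two-dimensional normal G-rings, and in those cases Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'{\i}\v{c}ek, Takahashi and Vit\'oria obtained a positive answer \cite[Theorem 1.3]{AMSTV}. As far as we know, theirs is the strongest earlier result. Affineness already fails for the planes in the cone $xw=yz$, the test case proposed in \cite[Question 1]{ES}.

We show that \emph{the answer is yes for every excellent normal domain} (Theorem~\ref{thm:main}). This follows from a statement about all Noetherian normal domains. Write $\br(A)$ for the number of minimal primes of the completion of a Noetherian local ring $A$. If $R$ is Noetherian, normal and globally perinormal, then $\Cl(R_\p)$ is torsion for every nonmaximal prime $\p$, and
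\[
\rank \Cl(R)\ \leq \sum_{\m\in\Max R}\bigl(\br(R_\m)-1\bigr)
\]
(Theorem~\ref{thm:rank}). Equality is attained by local rings of every dimension $\geq 2$ with any number of branches (Theorem~\ref{thm:example}). Hence \emph{the answer is no for Noetherian normal domains in general}.

Often normality need not be assumed. An analytically irreducible Noetherian local domain, or a finitely generated domain over a field of characteristic zero, is globally perinormal if and only if it is normal with torsion class group (Theorem~\ref{thm:unibranch}, Corollary~\ref{cor:affine}).

The idea of the proofs is to move a divisor within its class until it has affine complement and as few components as possible. For example, in an excellent normal local domain of dimension at least three, every divisor class contains infinitely many primes with affine complement (Theorem~\ref{thm:moving}).

Section~\ref{sec:affine} shows how to produce affine complements. This suffices for the cone $xw=yz$ and for polynomial rings over arbitrary Krull domains. Section~\ref{sec:bertini} contains the Bertini theorem that controls the components, and Section~\ref{sec:class} applies it to class groups. Nonnormal domains are treated in Section~\ref{sec:nonnormal}, including all those essentially of finite type over a field. The counterexamples are built in Section~\ref{sec:examples}, and Section~\ref{sec:Q} records what remains open.

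\medskip
\noindent\textbf{Conventions:} Rings are commutative and unital. We write $R'$ for the integral closure of a domain $R$, $\hat A$ for the completion of a local ring $A$, and $D(\fa)$ for the complement of $V(\fa)$ in the spectrum. Suppose $R$ is a Krull domain or a Noetherian \Rone\ domain. For a height one prime $\p$ and a nonzero fractional ideal $I$, we let $v_\p(I)$ be the least value on $I$ of the normalized valuation $v_\p$, and we set $\dv I=\dv_R I=\sum_\p v_\p(I)\,\p$. A divisor is \emph{prime} if it consists of one prime with coefficient $1$. The rank of an abelian group $G$ is $\dim_\Q (G\otimes\Q)$.

\section{Flat overrings and affine open sets}\label{sec:affine}

Most of our arguments use only the following consequence of global perinormality.

\begin{defn}
A domain $R$ \emph{has principal affine opens} if every affine open subset of $\Spec R$ equals $D(f)$ for some $f\in R$.
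\end{defn}

\begin{lemma}\label{lem:pao}
A domain whose flat overrings are localizations, and in particular a globally perinormal domain, has principal affine opens. If $R$ has principal affine opens, then so does every localization $R_W$.
\end{lemma}

\begin{proof}
The coordinate ring $S$ of a nonempty affine open set $U\subseteq\Spec R$ is a finitely generated flat overring. If it is a localization, then $S=R_f$ for a common denominator $f$ of the generators, so $U=D(f)$.

An affine open subset of $\Spec R_W$ has the form $D(\fa R_W)$ with $\fa\subseteq R$ finitely generated. By \cite[IV, 8.10.5]{EGA}, $D(w\fa)$ is affine for some $w\in W$. If $D(w\fa)=D(f)$, then $D(\fa R_W)=D(fR_W)$.
\end{proof}

Divisors with affine complement in a given linear system are a classical subject; see \cite{Bor}. We need only an elementary supply of them.

\begin{lemma}\label{lem:affine}
Let $I$ be a nonzero fractional ideal of a domain $R$, and let $0\neq s\in I^2I^{-1}$. Then $\fd=sI^{-1}$ is an ideal of $R$, and $D(\fd)$ is affine.
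\end{lemma}

\begin{proof}
We have $\fd\subseteq R$ because $s\in I$. Put $S=R[s^{-1}I]$, and write $s=\sum a_ib_ic_i$ with $a_i,b_i\in I$ and $c_i\in I^{-1}$. Then $1=\sum (a_i/s)(b_i/s)(sc_i)$, so $\fd S=S$. If $d=sc$ is a nonzero element of $\fd$, then $a/s=ac/d\in R_d$ for all $a\in I$, so $S_d=R_d$. Therefore $\Spec S$ maps isomorphically onto $D(\fd)$.
\end{proof}

\begin{cor}\label{cor:support}
Let $R$ be a Krull domain or a Noetherian \Rone\ domain, let $I$ be a nonzero ideal, and put $J=I^2I^{-1}$. Then $\dv J=\dv I$. If $R$ has principal affine opens and $0\neq s\in J$, then $V(sI^{-1})=V(f)$ for some $f\in R$, and the effective divisors $\dv f$ and $\dv s-\dv I$ have the same support.
\end{cor}

\begin{proof}
Combine Lemma~\ref{lem:affine} with the equality $\dv I^{-1}=-\dv I$.
\end{proof}

Thus, when $R$ has principal affine opens, the class of $I$ is torsion as soon as $\dv s-\dv I$ is prime for some $s\in I^2I^{-1}$.

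\begin{example}
Let $R=k[x,y,z,w]/(xw-yz)$, where $k$ is a field. The class of $I=(x,y)$ generates $\Cl(R)\cong\Z$ \cite[Proposition 14.8]{Fos}. Since $1$ and $z/x$ lie in $I^{-1}$, the element $s=xz+y^2$ lies in $I^2I^{-1}$. It is prime in $R_x=k[x^{\pm1},y,z]$. The height one primes containing $x$ are $I$ and $(x,z)$, at which $s$ has values $1$ and $0$. So $\dv s-\dv I$ is prime, and $R$ is \emph{not} globally perinormal. This answers the specific question asked in \cite[Question 1]{ES}.
\end{example}

\begin{lemma}\label{lem:approx}
Let $J$ be a nonzero fractional ideal of a Krull domain or a Noetherian \Rone\ domain $R$, and let $\p_1,\dots,\p_n$ be distinct height one primes. Then some nonzero $b\in J$ satisfies $v_{\p_i}(b)=v_{\p_i}(J)$ for all $i$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. Take $b=\sum t_ib_i$, where $b_i\in J$ has least value at $\p_i$, and $t_i\in R\setminus\p_i$ lies in $\p_j$ for all $j\neq i$.
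\end{proof}

The next proof combines Corollary~\ref{cor:support} with the usual construction of prime divisors in a polynomial ring (cf.\ \cite[\S14]{Fos}).

\begin{thm}\label{thm:poly}
Let $R$ be a Krull domain. Then $R[X]$ is globally perinormal if and only if $\Cl(R)$ is torsion.
\end{thm}

\begin{proof}
The ring $R[X]$ is Krull, and $\Cl(R)\to\Cl(R[X])$ is an isomorphism \cite[Theorem 8.1]{Fos}. So sufficiency is \cite[Theorem 6.4]{ES}. For necessity, let $I$ be a nonzero ideal of $R$, put $J=I^2I^{-1}$, and take $0\neq a\in J$. Lemma~\ref{lem:approx} gives $0\neq b\in J$ with $\dv(a,b)=\dv J$. The polynomial $s=a+bX$ has the same value as $I$ at every extended height one prime, and it is irreducible over the fraction field of $R$. Hence $\dv s-\dv IR[X]$ is prime, and the class of $IR[X]$ is torsion by Corollary~\ref{cor:support}.
\end{proof}

For invertible ideals no irreducibility is needed.

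\begin{prop}\label{pr:pic}
Let $R$ be a Noetherian domain with principal affine opens. Let $I\subseteq R$ be an invertible ideal such that $R_\m$ is normal for every maximal ideal $\m\supseteq I$. Then some power of $I$ is principal.
\end{prop}

\begin{proof}
The minimal primes $\p_1,\dots,\p_r$ of $I$ have height one, and each $R_{\p_i}$ is a DVR. We use induction on $r$, the case $r=0$ being trivial. As $I$ is invertible, $D(I)$ is affine, so $V(I)=V(f)$ for some $f$. Write $\min_i v_{\p_i}(I)/v_{\p_i}(f)=m/n$ with $m,n\geq 1$, and put $I_1=f^{-m}I^n$. This invertible fractional ideal is trivial outside $V(I)$. Its values at the $\p_i$ are nonnegative, and one of them is zero. By normality along $V(I)$ we get $I_1\subseteq R$, and the minimal primes of $I_1$ form a proper subset of $\{\p_1,\dots,\p_r\}$. So a power of $I_1$ is principal, and hence so is a power of $I$.
\end{proof}

\section{A local Bertini theorem with base points}\label{sec:bertini}

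Local Bertini theorems go back to Chow \cite{Chow}, Flenner \cite{Fle} and Trivedi \cite{Tri}. We need an irreducibility statement for elements of an arbitrary ideal. The elements must lie in the given ring, which need not be excellent, and must work on several formal branches at once. We therefore prove that the good elements contain a dense open set in the adic topology. The proof goes through a Hilbert irreducibility theorem for power series. It is analogous to Weissauer's theorem \cite{Wei} that the fraction field of a Krull domain of dimension at least two is Hilbertian, which concerns polynomials.

Until the end of Proposition~\ref{pr:hilbert}, $(\cO,\n)$ is a complete regular local ring of dimension at least two, $L$ is its fraction field, and $v$ is the $\n$-adic order valuation. Limits are taken with respect to $v$. A monic polynomial $H$ is \emph{separable} if its discriminant is nonzero, and $\nu(H)$ denotes its number of irreducible factors.

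Note that a nonzero series $\Phi\in\cO\ps{T_1,\dots,T_n}$ does not vanish identically on any nonempty open subset of $\n^{\oplus n}$. Indeed, after a translation it is enough to look near the origin. If $n=1$ and $c$ is the first nonzero coefficient, then $\Phi(\tau)\neq0$ whenever $v(c)<v(\tau)<\infty$. In general one substitutes for one variable at a time.

\begin{lemma}\label{lem:cont}
Let $H\in\cO[y]$ be monic and separable, and let $H_m\in\cO[y]$ be monic polynomials of the same degree that converge to $H$. For large $m$, $H_m$ is separable and $\nu(H_m)\leq\nu(H)$. If equality holds for all large $m$, then every factorization $H=fg$ into monic polynomials over $\cO$ is a limit of such factorizations $H_m=f_mg_m$.
\end{lemma}

\begin{proof}
Extend $v$ to an algebraic closure of $L$. Being complete, $\cO$ is closed in this field. Let $\xi_1,\dots,\xi_e$ be the roots of $H$. By continuity of roots, we may number the roots $\xi_{i,m}$ of $H_m$ so that $\xi_{i,m}\to\xi_i$. In particular they are distinct for large $m$. Let $\mathcal F$ be the family of sets $\Gamma\subseteq\{1,\dots,e\}$ with $\prod_{i\in\Gamma}(y-\xi_i)\in\cO[y]$, and define $\mathcal F_m$ likewise. A set that lies in infinitely many $\mathcal F_m$ lies in $\mathcal F$, since $\cO$ is closed. Thus $\mathcal F_m\subseteq\mathcal F$ for large $m$. These families have $2^{\nu(H_m)}$ and $2^{\nu(H)}$ members, and both claims follow.
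\end{proof}

The assumption on the dimension enters through the next lemma.

\begin{lemma}\label{lem:limit}
If $c\in L$ lies in the closure of $\cO[1/x]$ for every nonzero $x\in\n$, then $c\in\cO$.
\end{lemma}

\begin{proof}
Write $c=u/w$ with $u\in\cO$ and $0\neq w\in\n$. Since $\gr\cO$ is a polynomial ring in at least two variables over a field, there is a nonzero $x\in\n$ whose initial form $x^*$ is prime to $w^*$. Then $x^*$ is a nonzerodivisor on $\gr(\cO/w\cO)=(\gr\cO)/(w^*)$, so multiplication by $x$ raises orders in $\cO/w\cO$ by exactly $v(x)$. Given $M$, choose $z\in\cO$ and $l\geq0$ with $v(c-z/x^l)\geq M$. Then $ux^l\in w\cO+\n^{M+lv(x)}$, whence $u\in w\cO+\n^M$. As $M$ is arbitrary, $u\in w\cO$.
\end{proof}

\begin{prop}\label{pr:hilbert}
Let $H\in\cO\ps{T_1,\dots,T_n}[y]$ be monic, separable and irreducible, and let $N\geq1$. Then there are $\tau_1,\dots,\tau_n\in\n^N$ such that $H(\tau,y)$ is separable and irreducible in $\cO[y]$.
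\end{prop}

\begin{proof}
It suffices to treat $n=1$. That case, applied over $\cO\ps{T_1,\dots,T_{n-1}}$, replaces $T_n$ by an element of $(\n,T_1,\dots,T_{n-1})^N$, and one continues by induction.

Among the $\tau\in\n^N$ at which the discriminant of $H$ is nonzero, choose one that minimizes $\nu(H(\tau,y))$. After translating $T$, we may assume it is $0$. Suppose $H(0,y)=f_0g_0$ with $f_0,g_0\in\cO[y]$ monic of positive degree. We will lift this factorization to $\cO\ps{T}[y]$, which is a contradiction.

Assume that for some $l\geq1$ we have
\[
H=fg+T^lh,
\]
where $f,g\in\cO[T][y]$ are monic in $y$ and reduce to $f_0,g_0$ modulo $T$, and $h\in\cO\ps{T}[y]$. Then $\deg_y h<\deg_y H$. The resultant of $f_0$ and $g_0$ is nonzero, so there are unique $\alpha,\beta\in L[y]$ with
\begin{equation}\label{eq:hensel}
\alpha g_0+\beta f_0=h(0,y),\qquad \deg\alpha<\deg f_0,\quad\deg\beta<\deg g_0 .
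\end{equation}
We claim that $\alpha,\beta\in\cO[y]$. Let $0\neq x\in\n$ and put $\tau_m=x^m$. By minimality and Lemma~\ref{lem:cont}, for large $m$ there are monic factorizations $H(\tau_m,y)=f_mg_m$ over $\cO$ with $f_m\to f_0$ and $g_m\to g_0$. The polynomials
\[
\alpha_m=\frac{f_m-f(\tau_m,y)}{\tau_m^{\,l}},\qquad
\beta_m=\frac{g_m-g(\tau_m,y)}{\tau_m^{\,l}}
\]
have coefficients in $\cO[1/x]$, obey the degree bounds in \eqref{eq:hensel}, and satisfy
\[
\alpha_mg_m+\beta_mf(\tau_m,y)=h(\tau_m,y).
\]
This square linear system converges to the nonsingular system \eqref{eq:hensel}. By Cramer's rule, $\alpha_m\to\alpha$ and $\beta_m\to\beta$. The claim now follows from Lemma~\ref{lem:limit}.

Replacing $f,g$ by $f+T^l\alpha$ and $g+T^l\beta$ gives a factorization modulo $T^{l+1}$. In the $T$-adic limit we obtain the desired factorization of $H$.
\end{proof}

\begin{prop}\label{pr:schinzel}
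Let $(C,\m_C)$ be a power series ring in finitely many variables over $\Lambda$, where $\Lambda$ is a field or a complete DVR, and assume $\dim C\geq3$. Let $F\in C\ps{T_1,\dots,T_n}$ be an irreducible element that does not divide $\partial F/\partial T_1$. Then for all $\sigma$ in a dense subset of $\m_C^{\oplus n}$, the element $F(\sigma)$ has a neighborhood in $C$ consisting of irreducible elements.
\end{prop}

\begin{proof}
The element $F$ is prime. It is not associate to a prime element of $C$, since it would then divide $\partial F/\partial T_1$. We start from an arbitrary $\sigma\in\m_C^{\oplus n}$ and change it three times, each time by an arbitrarily small amount.

Since $F$ is nonzero modulo the maximal ideal of $\Lambda$, we can first arrange that $F(\sigma)$ is too. Let $x_1,\dots,x_t,y$ be the variables of $C$. After the usual change of variables $x_i\mapsto x_i+y^{e_i}$, we have $C=\cO\ps{y}$ and $F(\sigma)\notin\n C$, where $(\cO,\n)$ is complete regular of dimension at least two. This condition persists under small changes of $\sigma$.

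Put $G(T)=F(\sigma+T)$. By the chain rule, $G$ divides $\partial G/\partial y$ if and only if $F$ divides
\[
\frac{\partial F}{\partial y}+\sum_i\frac{\partial\sigma_i}{\partial y}\,\frac{\partial F}{\partial T_i}.
\]
If it does, add $y^l$ to $\sigma_1$, where $l$ is a large integer invertible in $C$. This changes the displayed series by $ly^{l-1}\partial F/\partial T_1$, which is not divisible by $F$. So we may assume that $G$ does not divide $\partial G/\partial y$.

By Weierstrass preparation, $G$ is a unit times a distinguished polynomial $H\in\cO\ps{T}[y]$. Then $H$ is irreducible and $\partial H/\partial y\neq0$, so $H$ is separable. Proposition~\ref{pr:hilbert} gives arbitrarily small $\tau$ for which $H(\tau,y)$ is separable and irreducible. This is the distinguished polynomial of $g=F(\sigma+\tau)$. Let $e$ be its degree.

We have $\m_C^{e}\subseteq\n C+gC$, so $\m_C^{el+1}\subseteq\n^lC+g\m_C$ for all $l\geq1$. Thus any $g'\in g+\m_C^{el+1}$ is a unit multiple of $g$ modulo $\n^lC$. By uniqueness of preparation over $\cO/\n^l$, the distinguished polynomial of $g'$ is congruent to $H(\tau,y)$ modulo $\n^l$. For large $l$ it is irreducible by Lemma~\ref{lem:cont}, and then $g'$ is irreducible in $C$.
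\end{proof}

Norms allow us to pass to singular rings.

\begin{lemma}\label{lem:norm}
Let $C\subseteq B$ be a module-finite extension of Noetherian normal domains, with $C$ factorial, and let $\Nm$ denote the norm. Let $J=(a_1,\dots,a_n)$ be a nonzero ideal of $B$, and write $\Nm(\sum T_ia_i)=\delta F$ with $\delta\in C$ and $F\in C[T_1,\dots,T_n]$ primitive. If $s\in J$ and $\Nm(s)/\delta$ is an irreducible element of $C$, then $\dv_Bs-\dv_BJ$ is prime.
\end{lemma}

\begin{proof}
Each height one prime $\fP$ of $B$ lies over a height one prime $\p$ of $C$. Let $f_\fP$ be its residue degree. Then $v_\p(\Nm s)=\sum_{\fP\mid\p}f_\fP v_\fP(s)$. The same formula for $C[T]\subseteq B[T]$ gives $v_\p(\delta)=\sum_{\fP\mid\p}f_\fP v_\fP(J)$. Subtracting and summing over $\p$, we get $1=\sum_\fP f_\fP\,(v_\fP(s)-v_\fP(J))$, and all terms are nonnegative.
\end{proof}

\begin{defn}
Let $J$ be a nonzero ideal of a Noetherian local domain $(A,\m)$ of positive dimension. A statement holds for \emph{general} $s\in J$ if, for some $N\geq1$, it holds for all $s$ in a subset of $\m^NJ$ that is open and dense in the $\m$-adic topology.
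\end{defn}

Finitely many such statements hold simultaneously for general $s$, and hence for some $s\in\m J$. Also,
\begin{equation}\label{eq:avoid}
\text{if an ideal $\fa$ contains no $\m^lJ$, then $s\notin\fa$ for general $s\in J$,}
\end{equation}
because $\fa\cap J$ is a closed subgroup of $J$ with empty interior. In particular, a general $s$ is nonzero.

\begin{thm}\label{thm:bertini}
Let $(A,\m)$ be a Noetherian local domain, let $\q$ be a minimal prime of $\hat A$ with $\dim\hat A/\q\geq3$, and put $B=(\hat A/\q)'$. Let $J$ be a nonzero ideal of $A$. Then $\dv_Bs-\dv_B JB$ is prime for general $s\in J$.
\end{thm}

\begin{proof}
Put $E=\hat A/\q$. Then $A\subseteq E$ by flatness, and $B$ is module-finite over $E$. The ring $E$ is module-finite over a power series ring $C$ as in Proposition~\ref{pr:schinzel}, and $C$ can be chosen so that the extension of fraction fields is separable. In characteristic zero this is Cohen's theorem \cite[\S29]{Mats}, and in positive characteristic it is the Cohen--Gabber theorem \cite[Theorem 1.1]{KS}. Let $\theta\in E$ be a primitive element. Choose generators $a_1,\dots,a_n$ of $JE$ as a $C$-module, with $a_1\neq0$ and $a_2=\theta a_1$, and define $\delta$ and $F$ as in Lemma~\ref{lem:norm}.

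Up to a scalar, $F$ is the product of the conjugates of the linear form $T_1+\theta T_2+\dots+(a_n/a_1)T_n$, and the conjugates of $\theta$ are distinct. So $F$ is irreducible in $C[T]$ and $\partial F/\partial T_1\neq0$. Since $F$ is homogeneous, comparing forms of lowest degree in $T$ shows that $F$ is irreducible in $C\ps{T}$ and does not divide $\partial F/\partial T_1$ there.

Define $\psi\colon JE\to C$ by $\psi(s)=\Nm(s)/\delta$. Then $\psi(\sum\sigma_ia_i)=F(\sigma)$ for $\sigma_i\in C$. Hence elements congruent modulo $\m_C^lJE$ have images congruent modulo $\m_C^l$, and $\psi$ is continuous. Let $\Omega\subseteq JE$ be the preimage of the interior of the set of irreducible elements of $C$. It is open, and by Proposition~\ref{pr:schinzel} it meets $\m_CJE$ in a dense subset. By Lemma~\ref{lem:norm}, every $s\in\Omega$ satisfies the conclusion.

Choose $N$ with $\m^NE\subseteq\m_CE$. For $s\in\m^NJ$ and $l\geq N$, the set $s+\m^lJ$ is dense in $s+\m^lJE$, which is open in $\m_CJE$. So $s+\m^lJ$ meets $\Omega$. Thus $\Omega\cap\m^NJ$ is open and dense in $\m^NJ$.
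\end{proof}

\begin{rmk*}
The theorem fails in dimension two. In $\mathbb C\ps{x,y}$, every series whose initial form has two nonproportional linear factors is reducible. Such series form an open set that meets every power of the maximal ideal.
\end{rmk*}

\section{Class groups of globally perinormal domains}\label{sec:class}

In this section we prove the main theorems, beginning with the local case. Let $(A,\m)$ be a Noetherian local domain. Let $\q_1,\dots,\q_r$ be the minimal primes of $\hat A$, so that $r=\br(A)$, and put $B_j=(\hat A/\q_j)'$. Each $B_j$ is a complete normal local domain containing $A$.

\begin{lemma}\label{lem:branches}
Assume that $A$ satisfies \Rone.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $P\in\Spec\hat A$, and let $\p\subseteq P\cap A$ be a height one prime. Then for some $j$ with $\q_j\subseteq P$, a height one prime $\fP$ of $B_j$ lies over $\p$. For any such $\fP$, the valuation $v_\fP$ restricts to $e_\fP v_\p$ for an integer $e_\fP\geq1$.
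\item Suppose $A$ is normal. If $Q\in\Spec\hat A$ and $\depth\hat A_Q\leq1$, then $\hgt(Q\cap A)\leq1$. Every height one prime of $B_j$ contracts to a prime of $A$ of height at most one. If $\dim A\geq2$, then $\dim B_j\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $P_1\subseteq P$ minimal over $\p\hat A$. By flatness, $P_1$ has height one and lies over $\p$. Take $\q_j\subseteq P_1$ and a prime $\fP$ of $B_j$ over $P_1$. The last claim holds because $(B_j)_\fP$ dominates the DVR $A_\p$.

(2) Flatness gives $\depth A_{Q\cap A}\leq\depth\hat A_Q$, so the first claim follows from Serre's condition (S$_2$). For $Q\supseteq\q_j$ we have $\depth\hat A_Q\leq\hgt(Q/\q_j)$ \cite[Theorem 17.2]{Mats}. This gives the other two claims, since height one primes of $B_j$ contract to height one primes of $\hat A/\q_j$ \cite[Lemma 4.3]{ES}.
\end{proof}

When $A$ is normal, we pull back a divisor $\Delta$ on $A$ to a divisor $\Delta_j$ on $B_j$ by the rule $\p\mapsto\sum_{\fP\mid\p}e_\fP\fP$. By the lemma, $(\dv_AJ)_j=\dv_{B_j}JB_j$ for every nonzero ideal $J$.

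Our first application is a moving theorem. For prime divisors in the classes of a finitely generated domain, without the affineness condition, see Kainrath \cite{Kai}.

\begin{thm}\label{thm:moving}
Let $A$ be a Noetherian normal local domain with $\dim A\geq3$ and $\br(A)=1$. Then every class in $\Cl(A)$ contains infinitely many height one primes $\p$ such that $D(\p)$ is affine.
\end{thm}

\begin{proof}
Let $I$ be an ideal representing the inverse of the given class, and put $J=I^2I^{-1}$. For general $s\in J$, the effective divisor $\Delta=\dv s-\dv I$ has prime pullback, by Theorem~\ref{thm:bertini}. By Lemma~\ref{lem:branches}(1), $\Delta$ is itself a prime $\p$. The ideal $sI^{-1}$ is divisorial, so it equals $\p$, and $D(\p)$ is affine by Lemma~\ref{lem:affine}. For any given height one prime $\p'$, \eqref{eq:avoid} shows that $v_{\p'}(s)=v_{\p'}(J)$ for general $s$. So $\p$ can be chosen outside any finite set.
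\end{proof}

With several branches we can no longer make the divisor prime. Instead we compare multiplicities along the loci where the branches meet.

\begin{prop}\label{pr:punctured}
Let $(A,\m)$ be a Noetherian normal local domain with principal affine opens. Then $\Cl(A_\p)$ is torsion for every prime $\p\neq\m$.
\end{prop}

\begin{proof}
We may assume $\dim A\geq3$.

\smallskip\noindent\textbf{Step 1: Where the branches meet.}
For each nonempty proper subset $\Gamma$ of $\{1,\dots,r\}$, put
\[
\fa_\Gamma=\bigcap_{j\in\Gamma}\q_j+\bigcap_{j\notin\Gamma}\q_j .
\]
Let $\Sigma$ be the finite set of primes of $\hat A$ that are minimal over some $\fa_\Gamma$. If $Q$ is minimal over $\fa_\Gamma$, the two summands define disjoint nonempty closed sets that cover the punctured spectrum of $\hat A_Q$. A Noetherian local ring of depth at least two has connected punctured spectrum \cite{Har}, so $\depth\hat A_Q\leq1$. By Lemma~\ref{lem:branches}(2), $\hgt(Q\cap A)\leq1$ for all $Q\in\Sigma$.

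Fix a class in $\Cl(A)$, represented by an ideal $I_0$. By Lemma~\ref{lem:approx}, there is $b\in I_0^{-1}$ such that the ideal $I=bI_0$ is contained in no $Q\in\Sigma$. The same then holds for $J=I^2I^{-1}\supseteq I^2$.

\smallskip\noindent\textbf{Step 2: Moving the divisor.}
We claim that for general $s\in J$, with $\Delta=\dv s-\dv I$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The divisor $\Delta_j$ is prime whenever $\dim B_j\geq3$.
\item The element $s$ lies in no $Q\in\Sigma$.
\item If $Q\in\Sigma$ and $\dim\hat A/Q\geq2$, then $(\hat A/Q)'$ has a height one prime that contains the image of $s$ but not the image of $J$.
\end{enumerate}
Here (a) is Theorem~\ref{thm:bertini}, and (b) follows from \eqref{eq:avoid}. For (c), put $B=(\hat A/Q)'$. Only finitely many height one primes $\fP$ of $B$ contain $JB$, and none contains $\m B$. By \eqref{eq:avoid}, a general $s$ satisfies $v_\fP(s)=v_\fP(JB)$ at each of them. If $s$ lay in no other height one prime of $B$, we would have $JB\subseteq sB\subseteq\m JB$, contrary to Nakayama's lemma.

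Fix such an $s$. Corollary~\ref{cor:support} gives $f\in A$ such that $\dv f$ and $\Delta$ have the same support. By (a), whenever $\dim B_j\geq3$ there is an integer $\lambda_j\geq1$ with
\begin{equation}\label{eq:lambda}
\dv_{B_j}f=\lambda_j\Delta_j .
\end{equation}

\smallskip\noindent\textbf{Step 3: Comparing multiplicities.}
Let $Q\in\Sigma$ with $\dim\hat A/Q\geq2$. As $Q$ is not a minimal prime, $\dim B_j\geq3$ whenever $\q_j\subseteq Q$. We claim that $\lambda_j$ is the same for all such $j$.

Let $\fP$ be the prime provided by (c), and choose $t\in J$ whose image is outside $\fP$. By \eqref{eq:lambda}, $f/s^{\lambda_j}$ is a unit of $B_j[1/t]$. Reduce modulo a prime of $B_j$ over $Q$, noting that $s,t\notin Q$. We find that $\bar f/\bar s^{\lambda_j}$ is a nonzero element of the fraction field of $\hat A/Q$, and that both it and its inverse are integral over $(\hat A/Q)[1/t]$. It therefore has value zero at $\fP$. Hence $\lambda_j=v_\fP(\bar f)/v_\fP(\bar s)$, which does not depend on $j$.

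\smallskip\noindent\textbf{Step 4: Conclusion.}
Let $\p\neq\m$. Since $\Cl(A)\to\Cl(A_\p)$ is surjective, it suffices to show that a multiple of $\Delta$ is principal on $A_\p$. This is clear unless $\hgt\p\geq2$ and $s\in\p$, so assume both. Let $P$ be a prime of $\hat A$ over $\p$. It is nonmaximal of height at least two, so it contains some $\q_i$ with $\dim B_i\geq3$. Put
\[
\Gamma=\{j:\dim B_j\geq3\text{ and }\lambda_j=\lambda_i\}.
\]
Suppose $P\supseteq\q_j$ for some $j\notin\Gamma$. Then $P$ contains a prime $Q$ minimal over $\fa_\Gamma$. By (b), $Q\neq P$, so $\dim\hat A/Q\geq2$. But $Q$ contains minimal primes with indices both inside and outside $\Gamma$, contradicting Step 3.

So every minimal prime inside $P$ has its index in $\Gamma$. By Lemma~\ref{lem:branches}(1) and \eqref{eq:lambda}, the divisors $\dv f$ and $\lambda_i\Delta$ have the same coefficient at every height one prime contained in $\p$. That is, $\lambda_i\Delta$ is principal on $A_\p$.
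\end{proof}

\begin{prop}\label{pr:localrank}
Let $(A,\m)$ be a Noetherian normal local domain with principal affine opens. Then $\rank\Cl(A)\leq\br(A)-1$.
\end{prop}

\begin{proof}
We may assume $\dim A\geq2$, so that $\dim B_j\geq2$ for all $j$. By Theorem~\ref{thm:bertini} with $J=A$, there is a nonzero $s\in\m$ such that $sB_j$ is prime whenever $\dim B_j\geq3$. For each $j$, let $\p_j$ be the contraction to $A$ of a minimal prime of $sB_j$. It has height one by Lemma~\ref{lem:branches}(2).

The open set $D(\p_jB_j)\subseteq\Spec B_j$ is affine. If $\dim B_j\geq3$, this is because $\p_jB_j=sB_j$. If $\dim B_j=2$, we use the Hartshorne--Lichtenbaum theorem \cite[Theorem 8.2.1]{BS}: over a complete local domain $B$ of dimension $d$, the functors $H^i_\fa$ vanish for $i\geq d$ whenever $\dim B/\fa>0$. Thus quasi-coherent sheaves on $D(\p_jB_j)$ have no higher cohomology, and Serre's criterion applies.

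Now let $\p$ be any height one prime of $A$, and put $U=D(\p\p_1\cdots\p_r)$. By Proposition~\ref{pr:punctured}, the complement of $U$ in $D(\m)$ is locally the zero set of one function. So $U\to D(\m)$ is an affine morphism. The preimage of $U$ in $\Spec B_j$ is $U\times_{D(\m)}D(\p_jB_j)$, which is therefore affine. By Chevalley's theorem on finite surjections \cite[II, 6.7.1]{EGA}, the preimage of $U$ in $\Spec\hat A$ is affine. By faithfully flat descent \cite[IV, 2.7.1]{EGA}, so is $U$.

Hence some effective principal divisor has support exactly $\{\p,\p_1,\dots,\p_r\}$. As $\p$ was arbitrary, the classes of $\p_1,\dots,\p_r$ span $\Cl(A)\otimes\Q$. Taking $\p=\p_1$ shows that they are linearly dependent.
\end{proof}

\begin{thm}\label{thm:rank}
Let $R$ be a Noetherian normal domain that is globally perinormal, or more generally has principal affine opens. Then $\Pic(R)$ is torsion, $\Cl(R_\p)$ is torsion for every nonmaximal prime $\p$, and
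\[
\rank\Cl(R)\leq\sum_{\m\in\Max R}\bigl(\br(R_\m)-1\bigr).
\]
\end{thm}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:pao} and Propositions~\ref{pr:pic} and~\ref{pr:punctured}. Let $\Delta$ be a divisor. The primes at which some positive multiple of $\Delta$ is principal form an open set. Its complement consists of maximal ideals, so it is finite. Thus localization defines a map
\[
\Cl(R)\otimes\Q\longrightarrow\bigoplus_{\m\in\Max R}\Cl(R_\m)\otimes\Q .
\]
If $\Delta$ maps to zero, then by quasi-compactness a single positive multiple of $\Delta$ is locally principal. Since $\Pic(R)$ is torsion, the map is injective. Now apply Proposition~\ref{pr:localrank}.
\end{proof}

The completion of an excellent normal local domain is normal \cite[Theorem 32.2]{Mats}, hence a domain. So the next theorem covers all excellent normal domains.

\begin{thm}\label{thm:main}
Let $R$ be a Noetherian normal domain with $\br(R_\m)=1$ for every maximal ideal $\m$. The following are equivalent.
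\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ is globally perinormal.
\item Every flat overring of $R$ is a localization.
\item Every affine open subset of $\Spec R$ is principal.
\item $\Cl(R)$ is torsion.
\end{enumerate}
\end{thm}

\begin{proof}
Flat extensions satisfy going-down, so (a) implies (b). Lemma~\ref{lem:pao} gives (b)$\implies$(c), Theorem~\ref{thm:rank} gives (c)$\implies$(d), and \cite[Theorem 6.4]{ES} gives (d)$\implies$(a).
\end{proof}

Recall that a \emph{universal localization} of $R$ is a ring under $R$ that is initial among those inverting a given set of maps between finitely generated projective $R$-modules. The following was proved for two-dimensional normal G-rings in \cite[Theorem 1.3(3)]{AMSTV}.

\begin{cor}
Let $R$ be as in Theorem~\ref{thm:main}. Then every flat overring of $R$ is a universal localization if and only if $\Cl(R)/\Pic(R)$ is torsion.
\end{cor}

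\begin{proof}
Sufficiency is \cite[Theorem 1.3(2)]{AMSTV}. For necessity, let $S$ be a flat overring of $R_\m$. It is flat over $R$, so it is the universal localization of $R$ at some set of maps. Over $R_\m$ these maps are square matrices whose determinants are units in $S$. Inverting the determinants gives a localization $S_0\subseteq S$ of $R_\m$, and the universal property gives $S\subseteq S_0$. By Theorem~\ref{thm:main}, $\Cl(R_\m)$ is torsion for every $\m$. By quasi-compactness, every divisor then has a locally principal positive multiple.
\end{proof}

\section{Removing the normality hypothesis}\label{sec:nonnormal}

Gluing closed points produces globally perinormal domains that are not normal \cite[Theorem 5.2]{ES}. In this section we show that, in two large classes of rings, this is the only way normality can fail. We use two facts about a perinormal domain $R$ from \cite[Propositions 3.2 and 3.3]{ES}. It satisfies \Rone, and
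\begin{equation}\label{eq:bij}
\text{if $R$ is local and $\Spec R'\to\Spec R$ is bijective, then $R=R'$.}
\end{equation}
Both perinormality and global perinormality pass to localizations \cite[Propositions 2.5 and 6.1]{ES}.

\begin{defn}
A Noetherian \Rone\ domain \emph{has enough prime divisors} if the following holds. Whenever $J$ is a nonzero ideal and $\p$ is a prime of height $\neq1$ with $J_\p$ principal, some $s\in J$ generates $J_\p$ and has at most one prime in the support of $\dv s-\dv J$.
\end{defn}

\begin{lemma}\label{lem:enough}
A Noetherian \Rone\ domain $R$ has enough prime divisors in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R$ is local, $\dim R\geq3$, and $\br(R)=1$.
\item $R$ is a localization of a finitely generated domain $R_0$ over a field $k$, and $\dim R_0\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\p$ is maximal, let $s$ generate $J$. Otherwise a general $s\in J$ avoids $R\cap\p J_\p$ by \eqref{eq:avoid}, so it generates $J_\p$. Now apply Theorem~\ref{thm:bertini} and Lemma~\ref{lem:branches}(1).

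(2) We use a theorem of Bodin, D\`ebes and Najib \cite[Theorem 1.1]{BDN}: if $C$ is a polynomial ring in at least two variables over a field, and $F\in C[T]$ is irreducible of positive degree in $T$, then $F(\tau)$ is irreducible in $C$ for some $\tau\in C$.

Let $C\subseteq R_0$ be a Noether normalization, and let $K_0\subseteq K$ be the fraction fields. Put $\fa=\p$ if $\p\neq0$, and $\fa=R$ otherwise. Choose $a\in J$ generating $J_\p$. Since $\dv\fa J=\dv J$, Lemma~\ref{lem:approx} gives $b\in\fa J$ with $\dv(a,b)=\dv J$. As $\fa\cap C\neq0$, there is a nonzero $\theta\in\fa$ that takes distinct values under the distinct $K_0$-embeddings of $K$ into an algebraic closure. After replacing $b$ by $b+t\theta a$ for a suitable $t\in C$, we may assume that $z=b/a$ is nonzero and has the same property. Then $K$ is purely inseparable over $K_0(z)$.

Let $B$ be the integral closure of $C$ in $K_0(z)$, and choose $0\neq c\in C$ with $cz\in B$. Let $F(T_1,T_2)$ be the form attached to $(c,cz)$ in Lemma~\ref{lem:norm}. Then $F(1,T)$ is irreducible of positive degree, so $F(1,\tau)$ is irreducible for some $\tau\in C$. By that lemma, $1+\tau z$ is nonzero and exactly one height one prime $\fP$ of $B$ satisfies
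\[
v_\fP(1+\tau z)>\min\{0,v_\fP(z)\}.
\]
By pure inseparability the same is true of $R_0'$. Each localization of $R$ at a height one prime is a localization of $R_0'$ at a height one prime. Hence $s=a+\tau b$ has the required properties.
\end{proof}

\begin{prop}\label{pr:nonnormal}
Let $R$ be a Noetherian, universally catenary, globally perinormal domain with enough prime divisors. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Cl(R')$ is torsion.
\item If $\hgt\p\geq2$, then the group $(R'_\p)^\times/\bigl((R')^\times R_\p^\times\bigr)$ is torsion.
\item $R_\p$ is normal for every nonmaximal prime $\p$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Mori--Nagata theorem \cite[Theorem 33.10]{Nag}, $R'$ is a Krull domain with finitely many primes over each prime of $R$. By \cite[Lemmas 3.7 and 4.3]{ES}, $R$ and $R'$ have the same localizations at height one primes.

Let $I$ be a nonzero fractional ideal, and let $\p$ be a prime of height $\neq1$ with $I_\p$ principal. We claim there are $n\geq1$ and a nonzero $h$ in the fraction field with
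\begin{equation}\label{eq:h}
\dv h=n\dv I\qquad\text{and}\qquad hR_\p=I_\p^n .
\end{equation}
After scaling, $I\subseteq R$. Put $J=I^2I^{-1}$, so that $J_\p=I_\p$. Choose $s\in J$ as in the definition, and then $f$ as in Corollary~\ref{cor:support}. Since $sI^{-1}\nsubseteq\p$, we have $f\notin\p$. Since the common support has at most one prime, $n(\dv s-\dv I)=m\dv f$ for some $m,n\geq1$. Then $h=s^n/f^m$ proves the claim. Taking $\p=0$ gives (1).

(2) Let $g\in(R'_\p)^\times$. We may assume $g\in R'$. The conductor $\fc=(R:R[g])$ lies in no height one prime, so $I=gR+\fc$ has divisor zero. By integrality $g$ is a unit of $R[g]_\p$, so $\fc_\p=g\fc_\p$ and $I_\p=gR_\p$. By \eqref{eq:h}, $h\in(R')^\times$ and $g^n\in hR_\p^\times$.

(3) By \eqref{eq:bij}, it suffices to show that a prime $\p$ with two distinct primes $P_1,P_2$ of $R'$ over it is maximal. Such a $\p$ has height at least two. Let $x\in R\setminus\p$. By the Chinese Remainder Theorem, there is a unit $g$ of the semilocal ring $R'_\p$ with $g\equiv x$ modulo $P_1$ and $g\equiv1$ modulo $P_2$. By (2), $g^n=ua$ with $n\geq1$, $u\in(R')^\times$ and $a\in R_\p^\times$. Let $\bar a$ be the image of $a$ in the fraction field of $R/\p$. Reduction modulo $P_2$ shows that $\bar a^{-1}$ is integral over $R/\p$. Reduction modulo $P_1$ then shows that $\bar x^{-n}$ is integral over $R/\p$. So $\bar x$ is a unit, and $R/\p$ is a field.
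\end{proof}

\begin{thm}\label{thm:unibranch}
Let $R$ be a Noetherian domain with $\br(R_\m)=1$ for every maximal ideal $\m$, for example a complete local domain. Then $R$ is globally perinormal if and only if it is normal and $\Cl(R)$ is torsion.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we need only show that global perinormality makes each $A=R_\m$ normal. Every proper localization of $A$ at a prime is normal. If $\dim A\leq2$, this is \Rone. Otherwise it follows from Lemma~\ref{lem:enough} and Proposition~\ref{pr:nonnormal}, as $A$ is formally equidimensional and hence universally catenary \cite[Theorem 31.6]{Mats}.

Let $K$ be the fraction field, and let $A_1$ be a module-finite overring of $A$. Its completion $A_1\otimes_A\hat A$ embeds in $K\otimes_A\hat A$. The latter is a localization of $\hat A$, so it has one minimal prime and no nontrivial idempotents. Thus every such $A_1$ is local, and so is $A'$. Therefore $\Spec A'\to\Spec A$ is bijective, and $A=A'$ by \eqref{eq:bij}.
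\end{proof}

\begin{thm}\label{thm:eft}
Let $R$ be a domain essentially of finite type over a field. Then $R$ is globally perinormal if and only if the following three conditions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R$ is perinormal.
\item $R$ is normal outside a finite set of maximal ideals.
\item $\Cl(R')$ and $\Pic(R)$ are torsion.
\end{enumerate}
\end{thm}

\begin{proof}
Since $R'$ is module-finite over $R$, the nonnormal locus $Z\subseteq\Spec R$ is closed.

Suppose $R$ is globally perinormal. If $\dim R\leq1$, then $R$ is normal and Theorem~\ref{thm:main} applies. Otherwise, Lemma~\ref{lem:enough} and Proposition~\ref{pr:nonnormal} show that $\Cl(R')$ is torsion and that $Z$ consists of maximal ideals. So $Z$ is finite. Every class in $\Pic(R)$ then contains an ideal $I\subseteq R$ with $V(I)\cap Z=\emptyset$, and Proposition~\ref{pr:pic} shows that $\Pic(R)$ is torsion.

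Conversely, assume (1)--(3). By \cite[Proposition 6.2]{ES}, we must show that each flat overring $S$ is a localization. Let $Y$ be the image of $\Spec S$ in $\Spec R$, so that $S\subseteq R_\p$ for $\p\in Y$ \cite[Theorem 2]{Ric}. The ring $SR'=S\otimes_RR'$ is a flat overring of $R'$. As $\Cl(R')$ is torsion, it equals $R'_W$ for a multiplicative set $W\subseteq R'$.

Let $x\in S$ and $\fa=(R:_Rx)$. By flatness, $\fa S=S$. Hence the ideal $\fb=\fa\prod_{\m\in Z\setminus Y}\m$ also extends to $S$, and we can choose $g\in W\cap\fb R'$. For $\m\in Z$, a power of $\m$ annihilates $R'_\m/R_\m$. So after replacing $g$ by a power, $g\in R_\m$ for all $\m\in Z\setminus Y$. Then $g$ is a regular function on the open set $U=\Spec R\setminus(Z\cap Y)$.

Let $X\subseteq\Spec R$ be the image of $V(gR')$. It is closed and contains $V(\fa)$. It is disjoint from $Y$, since $g^{-1}\in R'_\p$ for $\p\in Y$. Thus $X\subseteq U$, and $X$ is the zero set of $g$ on $U$. The equations $g$ on $U$ and $1$ off $X$ define an invertible ideal with zero set $X$. As $\Pic(R)$ is torsion, $X=V(f)$ for some $f\in R$. This $f$ is a unit of $S$ and lies in $\sqrt\fa$, so $x\in R_f\subseteq S$. Hence $S$ is a localization.
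\end{proof}

\begin{cor}\label{cor:affine}
Let $R$ be a finitely generated domain over a field $k$ that is not algebraic over a finite field. Then $R$ is globally perinormal if and only if it is normal and $\Cl(R)$ is torsion.
\end{cor}

\begin{proof}
Again only normality needs proof, and we may assume $\dim R\geq2$. By Theorem~\ref{thm:eft} and \eqref{eq:bij}, it suffices to rule out two distinct primes $P_1,P_2$ of $R'$ over a maximal ideal $\m$. Put $L_i=R'/P_i$ and $d_i=[L_i:k]$, and define
\[
\varphi\colon(R'_\m)^\times\to k^\times,\qquad
\varphi(g)=\Nm_{L_1/k}(g)^{d_2}\,\Nm_{L_2/k}(g)^{-d_1}.
\]
Let $k'$ be the algebraic closure of $k$ in $R'$. The fields $R/\m$ and $k'$ embed over $k$ in both $L_i$, so by transitivity of norms $\varphi$ kills $R_\m^\times$ and $(k')^\times$. The group $(R')^\times/(k')^\times$ is finitely generated, since it embeds in the group of divisors supported at infinity on a normal projective closure of $\Spec R'$. By Proposition~\ref{pr:nonnormal}(2), the image of $\varphi$ has finite rank. By the Chinese Remainder Theorem, this image contains all $d_1d_2$-th powers in $k^\times$. But $k^\times$ has infinite rank, because $k$ contains $\Q$ or $\mathbb F_p(t)$.
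\end{proof}

\begin{example}
The restriction on $k$ cannot be weakened. Let $\n_1,\n_2\subseteq k[X,Y]$ be the ideals of two distinct rational points, and let $R=k+(\n_1\cap\n_2)$. This ring is perinormal by \cite[Example 5.3, Proposition 2.5]{ES}, and $R'=k[X,Y]$. The Mayer--Vietoris sequence of the conductor square gives $\Pic(R)\cong k^\times$. By Theorem~\ref{thm:eft}, $R$ is globally perinormal exactly when $k$ is algebraic over a finite field.
\end{example}

\section{Examples with several formal branches}\label{sec:examples}

We now show that the bound in Theorem~\ref{thm:rank} is attained. Normal local domains with several formal branches were first found by Nagata \cite[Appendix, Example 7]{Nag}. Ours are built inside a prescribed completion, following Heitmann \cite{Hei}. As in the work of Charters and Loepp \cite{CL}, all of their proper quotients are complete. The case we need is short enough to prove directly.

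\begin{thm}\label{thm:example}
For all $d\geq2$ and $r\geq2$, there is a globally perinormal Noetherian normal local domain $A$ with $\dim A=d$, $\br(A)=r$, and $\Cl(A)\cong\Z^{r-1}$.
\end{thm}

\begin{proof}
Let $B=\Q\ps{x_1,\dots,x_{d-1},z}$, and write $\bar g\in\Q\ps{z}$ for the reduction of $g\in B$ modulo the $x_i$. Put
\[
E=\{(g_1,\dots,g_r)\in B^r:\bar g_1=\dots=\bar g_r\},
\]
and let $P$ be the kernel of $E\to\Q\ps{z}$. Then $E$ is a reduced complete Noetherian local ring of dimension $d$. Its minimal primes are the kernels of the $r$ projections onto $B$, and any two of them have sum $P$. In particular $E\subseteq E_P$. The diagonal elements $z,x_1$ form a regular sequence.

\smallskip\noindent\textbf{Step 1: The ring.}
Well-order the pairs $(u,t)\in E\times(E\setminus P)$ so that each has fewer than $2^{\aleph_0}$ predecessors. The image of $u+tE$ in $\Q\ps{z}$ has $2^{\aleph_0}$ elements. So we can recursively choose $a_{u,t}\in u+tE$ whose images in $\Q\ps{z}$ are algebraically independent over $\Q$. The $\Q$-algebra that they generate meets $P$ in zero, so its fraction field $K$ lies in $E_P$. Put $A=K\cap E$.

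Then $A$ is a local domain dominated by $E$, and $A\cap P=0$. Its maximal ideal $\m$ contains $a_{0,z}\neq0$. For $0\neq a\in A$ we have $aE\cap A=aA$, and $A\to E/aE$ is surjective by construction. Hence $A/aA=E/aE$. It follows that $A$ is Noetherian. Taking $a\in\m^n$ for each $n$ shows that $\hat A=E$.

Each $t\in E\setminus P$ divides the nonzero element $a_{0,t}$ of $A$. Therefore $\fa\mapsto\fa E$ is a bijection from the nonzero ideals of $A$ to the ideals of $E$ not contained in $P$, and $A/\fa=E/\fa E$. It preserves primes and, by flatness, their heights. If $\p\neq0,\m$ is a prime of $A$, then $\p E$ does not contain $P$, since $\dim E/P=1$. So $\p E$ contains just one minimal prime, and $E_{\p E}$ is a localization of $B$. Thus $A_\p$ is regular. As $\depth A\geq2$, the ring $A$ is normal.

\smallskip\noindent\textbf{Step 2: The class group.}
By Step 1, a height one prime of $A$ amounts to an index $j$, which we call its \emph{type}, together with a principal prime ideal $gB$ such that $\bar g\neq0$. So effective divisors on $A$ correspond to tuples $(g_1,\dots,g_r)\in B^r$ with all $\bar g_j\neq0$, each entry being taken up to a unit. For $0\neq a\in A$, the divisor of $a$ corresponds to the tuple $a$. Sending a tuple to $(\ord\bar g_1,\dots,\ord\bar g_r)$ defines a surjective homomorphism $\deg$ from the divisor group onto $\Z^r$.

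The degree of a principal divisor has equal coordinates. Conversely, suppose an effective divisor has degree $(n,\dots,n)$. Multiplying by units, we may assume that $\bar g_j=z^n$ for all $j$, so that $g=(g_j)$ lies in $E\setminus P$. The ideal $gE\cap A$ extends to $gE$, so by faithful flatness it is principal. A generator has the given divisor. Since any divisor becomes effective after adding a principal one,
\[
\Cl(A)\cong\Z^r/\Z(1,\dots,1)\cong\Z^{r-1}.
\]

\smallskip\noindent\textbf{Step 3: Flat overrings.}
Let $S\neq A$ be a flat overring, and let $\Phi$ be the set of height one primes $\p$ with $\p S=S$. By \cite[Theorem 2]{Ric}, $\m S=S$, and $S\subseteq A_\p$ for each height one prime $\p\notin\Phi$. Every type occurs in $\Phi$. For if type $j$ did not, elements of $S$ would have no poles of type $j$. The $j$th projection $A\to B$ would then extend to $S$, contradicting $\m S=S$.

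Let $x\in S$. Its divisor of poles is supported in $\Phi$. Add to it one prime of each type from $\Phi$, and then multiply the part of each type by a positive integer so that all coordinates of the degree become equal. By Step 2, the result is $\dv a$ for some $a\in A$. Then $ax\in A$. Moreover $a$ is a unit of $S$, since $aA$ contains a product of members of $\Phi$. Thus $S$ is a localization, and $A$ is globally perinormal.
\end{proof}

\begin{rmk*}
By Theorem~\ref{thm:poly}, $A[X]$ is not globally perinormal. So global perinormality does not pass to polynomial rings, even over Noetherian normal local domains (compare \cite[Question 3]{ES}). Also, no height one prime of $A$ has torsion class, so Theorem~\ref{thm:moving} needs its hypothesis on branches.
\end{rmk*}

\section{Questions}\label{sec:Q}

Our methods leave two directions open.

\begin{question}
Let $R$ be a globally perinormal Krull domain that is not Noetherian. Is $\Cl(R_\p)$ torsion for every nonmaximal prime $\p$? Theorem~\ref{thm:poly} gives a positive answer for polynomial rings.
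\end{question}

\begin{question}
Which excellent domains with several branches are globally perinormal? In particular, must the integral closure of a globally perinormal excellent domain have torsion class group, as it does in Theorems~\ref{thm:unibranch} and~\ref{thm:eft}?
\end{question}

\end{document}
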